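\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\ord}{\operatorname{ord}}
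\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\st}{{\rm st}}

\title[Szpiro's inequality for hypersurfaces]
{Cyclic coverings, minimal discriminants, and Szpiro's inequality for families of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subset \BP^n$ be a smooth hypersurface of degree $d\geq n+2$ over the function field of a complex curve of genus $g$, with good reduction outside of $s$ points.

We show that the GIT height of $X$ is at most $\binom{n+1}{2}\, d\,(2g-2+s)$, with no hypothesis on the singular fibres. We give bounds of the same size for the minimal discriminant, normalized by its degree, and for the coefficients of a suitable equation of $X$. This is an effective form of the boundedness part of the Shafarevich conjecture for hypersurfaces of general type.

Sums of division polynomials show that the linear growth in $d$ and in $s$ can not be improved.
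\end{abstract}
\maketitle

\section*{Introduction}
Let $B$ be a non-singular projective complex curve of genus $g$, with function field $K$, and let $X\subset \BP^n_K$ be a smooth hypersurface of degree $d\geq 3$. By an equation of $X$ we mean a form $F\in K[x_0,\ldots,x_n]$ whose zero set is projectively equivalent to $X$ over $K$. Writing $\Delta(F)$ for the discriminant, we define for $p\in B$
$$
\delta_p(X)={\rm Min}\{\ord_p\Delta(F);\ F \mbox{ is an equation of $X$ with coefficients in }\sO_{B,p}\}.
$$
So $X$ has good reduction in $p$, as a hypersurface, if and only if $\delta_p(X)=0$. The stable discriminant $\delta^\st_p(X)$ is the infimum of the numbers $\delta_{p'}(X_{K'})/e(p'|p)$, where $K'$ runs through the finite extensions of $K$, where $p'$ lies over $p$, and where $e(p'|p)$ is the ramification index. We put
$$
\delta(X)=\sum_{p\in B}\delta_p(X) \mbox{ \ \ and \ \ } \delta^\st(X)=\sum_{p\in B}\delta^\st_p(X).
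$$
Dividing $\delta^\st(X)$ by the degree $(n+1)(d-1)^n$ of $\Delta$ one obtains the GIT height of $X$, i.e. the degree of the induced morphism from $B$ to the GIT moduli space.

Throughout, $S\subset B$ is a non-empty set of $s$ points such that $X$ has good reduction on $U=B\setminus S$, and such that $2g-2+s\geq 0$. We abbreviate
$$
\chi=2g-2+s,\qquad \kappa=d(d-1)^n \mbox{ \ \ and \ \ } c_n=\binom{n+1}{2}.
$$

For a non-isotrivial semi-stable elliptic curve over $K$, Szpiro's inequality \cite{Sz} says that the minimal discriminant has degree at most $6\chi$. Our purpose is to find the corresponding inequality for hypersurfaces, with an explicit constant and with the correct dependence on $d$.

\begin{theorem}[Section \ref{model}]\label{szpiro}
For $n\geq 2$ and $d\geq n+2$ one has
\begin{enumerate}
\item[(a)] $\delta^\st(X)\leq (n+1)\,\kappa\, c_n\,\chi$. Equivalently, the GIT height of $X$ is at most $c_n\, d\,\chi$.
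\item[(b)] $\delta(X)\leq (n+1)\,\kappa\,(c_n\,\chi+s)$.
\end{enumerate}
\end{theorem}

Families of canonically polarized manifolds over $U$ with a given Hilbert polynomial are known to be bounded. This is due to Arakelov \cite{Ar} for curves, and to Kov\'acs and Lieblich \cite{KL} in general, building on \cite{BV} and \cite{VZ01}. Heier \cite{He} gave an effective version. Those results measure a family by its pluricanonical sheaves. The discriminant depends instead on the models of the ambient space $\BP^n$, and a limit of the canonical models need not be a hypersurface.

The results closest to Theorem \ref{szpiro} compare the GIT height with the Griffiths height, the degree of a line bundle attached to the middle cohomology of $X$. Mordant \cite{Mo} showed that both are proportional for families with a smooth total space and with nodal fibres. Park \cite{Pa} proved that for $(n,d)\neq(3,3)$ there exists a constant $\epsilon(n,d)>0$ such that the Griffiths height is always at least $\epsilon(n,d)$ times the GIT height. Together with the Arakelov inequalities for Hodge bundles \cite{JZ} this implies an inequality $\delta^\st(X)\leq C(n,d)\,\chi$, but it does not provide a value for $C(n,d)$. We do not use this comparison.

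Our proof constructs an integral model of $X$, and it bounds all the slopes of the underlying vector bundle. Hence it also controls the size of an equation.

\begin{theorem}[Section \ref{model}]\label{equation}
Assume that $n\geq 2$ and $d\geq n+2$, and fix a point $\infty\in S$.
\begin{enumerate}
\item[(a)] $X$ has an equation whose coefficients are regular on $B\setminus\{\infty\}$, with poles of order at most $d\,(c_n\chi+s+2g)$ in $\infty$.
\item[(b)] For $K=\C(t)$ it has an equation $F$ whose coefficients are polynomials of degree at most $d\,(c_n(s-2)+s)$, and such that all zeros of $\Delta(F)$ lie in $S$.
\end{enumerate}
\end{theorem}

Under a weak condition on the singular fibres the constant in \ref{szpiro} improves by a factor $(n+1)^2$. Let us say that $X$ has log canonical reduction if for all $p\in S$, after a finite extension of $K$, it has an integral equation whose reduction is non-zero and defines a divisor $X_0$ with $(\BP^n,\frac{n+1}{d}X_0)$ log canonical. The divisor $X_0$ is allowed to be non-reduced.

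\begin{theorem}[Section \ref{lcsec}]\label{lc}
If $n\geq 2$, if $d\geq n+2$, and if $X$ has log canonical reduction, then $\delta^\st(X)\leq \frac{n}{2}\,\kappa\,\chi$.
\end{theorem}

In all three theorems the dependence on $d$ and on $s$ is optimal.

\begin{theorem}[Section \ref{examples}]\label{optimal}
Fix $n\geq 2$ and $\varepsilon>0$. Let $M$ be a sufficiently large odd integer and $d=\frac{M^2-1}{2}$. Then for all $s\geq 3$ there exists a smooth hypersurface $X\subset\BP^n_{\C(t)}$ of degree $d$, with good reduction outside of $s$ points and with log canonical reduction, such that
$$
\delta^\st(X)\geq \Big(\frac n8-\varepsilon\Big)\,\kappa\,(s-2).
$$
Every equation of $X$ over $\C[t]$ has a coefficient of degree at least $\frac{n/8-\varepsilon}{n+1}\,d\,(s-2)$.
\end{theorem}

So the constant in Theorem \ref{lc} is asymptotically sharp up to a factor $4$, for all $n$. For Theorem \ref{szpiro} the factor is $4(n+1)^2$, and we do not know whether it has to grow with $n$. Our arguments do not apply for $d\leq n+1$ (see Remark \ref{fano}).

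The proof uses the covering $z^d=f(x)$ of $\BP^n$, ramified along $X$. Among the eigenspaces of its forms of top degree there is one of rank one. Viehweg and Zuo used this eigenspace in \cite{VZ05}, Section 3, to treat hypersurfaces of general type like Calabi-Yau manifolds. It gives a line bundle $\sF_0$, whose degree is bounded from above by the iterated Kodaira-Spencer map, as in \cite{VZ06}. The next eigenspace $\sF_1$ has rank $n+1$, and it is nef. The new point is Proposition \ref{integral}: whatever the singular fibres are, $f$ is a regular section of
$$
\Sym^d\big((\textstyle\bigwedge^n\sF_1)^\vee\otimes\sF_0^{n+1}\big).
$$

\section{Discriminants and integral models}\label{disc}

In this section $n\geq 1$ and $d\geq 3$. Recall from \cite{GKZ}, Chapter 13, that $\Delta$ is an irreducible homogeneous polynomial of degree $e=(n+1)(d-1)^n$ in the coefficients of $F$. It vanishes if and only if the hypersurface $F=0$ is singular, and
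\begin{equation}\label{transf}
\Delta(F\circ\gamma)=\det(\gamma)^{\kappa}\,\Delta(F)\mbox{ \ \ for \ \ }\gamma\in {\rm Gl}_{n+1}.
\end{equation}

\begin{notation}\label{not1}
Let $E=H^0(\BP^n_K,\sO(1))$, and let $f\in\Sym^d(E)$ define $X$. A model of $f$ on a finite covering $\pi:B'\to B$, with function field $K'$, is a locally free sheaf $\sM$ on $B'$ with generic fibre $E\otimes_KK'$, such that $f\in H^0(B',\Sym^d(\sM))$.
\end{notation}

The following facts are well known.

\begin{lemma}\label{basic} \
\begin{enumerate}
\item[(a)] For a model $\sM$ on $B'$ one has
$$\deg(\pi)\cdot\delta^\st(X)\leq\delta(X_{K'})\leq\kappa\cdot\deg(\sM).$$
\item[(b)] If $F$ is an equation with coefficients in $\sO_{B,p}$ whose reduction is semi-stable for the action of ${\rm Sl}_{n+1}$, then $\delta^\st_p(X)=\ord_p\Delta(F)$.
\item[(c)] For all $p$, an equation as in (b) exists over a finite extension of $K$. In particular $\delta^\st(X_{K'})=\deg(\pi)\cdot\delta^\st(X)$.
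\end{enumerate}
\end{lemma}
\begin{proof}
The first inequality in a) holds by definition. By (\ref{transf}), $\Delta(f)$ is a non-zero section of $\det(\sM)^\kappa$. Its order in $p'\in B'$ is at least $\delta_{p'}(X_{K'})$, which gives the second inequality.

In b) choose a homogeneous invariant $I$ of degree $m>0$ such that $I(F)$ is a unit. The function $\Delta^m/I^e$ takes the same value on all equations of $X$, over all extensions of $K$. For any integral equation $F'$ one therefore has
$$
m\cdot\ord_p\Delta(F')=m\cdot\ord_p\Delta(F)+e\cdot\ord_p I(F')\geq m\cdot\ord_p\Delta(F).
$$
The first part of c) is \cite{Mu}, Lemma 5.3, and the second part follows from b).
\end{proof}

\begin{lemma}\label{normalize}
After multiplying $f$ by an element of $K^*$, there is a locally free sheaf $\sE_U$ on $U$, with generic fibre $E$, such that $f\in H^0(U,\Sym^d(\sE_U))$ and such that $\Delta(f)$ has no zero on $U$.
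\end{lemma}
\begin{proof}
For $p\in U$ there exist $c_p\in K^*$ and a basis of $E$ in which $c_pf$ has coefficients in $\sO_{B,p}$ and a unit as discriminant. For almost all $p$ we take $c_p=1$ and a fixed basis. Since $S\neq\emptyset$, the group $\Pic(U)$ is a quotient of $\Pic^0(B)$, hence divisible. So on $U$ we can write
$$
\sum_p\ord_p(c_p)\cdot p={\rm div}(c)+d\cdot C
$$
for some $c\in K^*$ and some divisor $C$. Then $cf$ differs from $c_pf$ by a unit and by a $d$-th power in $K^*$. The latter is absorbed by rescaling the basis, and the rescaled bases define $\sE_U$.
\end{proof}

From now on $f$ and $\sE_U$ are chosen as in \ref{normalize}.

\section{Cyclic coverings and positivity}\label{cyclic}

Assume that $n\geq 2$ and $d\geq n+2$. Let $Z\subset\BP^{n+1}_K$ be the smooth hypersurface $z^d=f$. We identify $X$ with the divisor $z=0$ on $Z$. For a basis $x=(x_0,\ldots,x_n)$ of $E$, or of $E\otimes_KK'$, we write $y_i=x_i/z$ and
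$$
\eta(x)=\sum_{i=0}^n(-1)^i\,y_i\;dy_0\wedge\cdots\wedge\widehat{dy_i}\wedge\cdots\wedge dy_n .
$$
A change of the basis multiplies $\eta(x)$ by the determinant.

The complement $Z\setminus X$ is the affine hypersurface $f(y)=1$. The Euler vector field is transversal to it, so $\eta(x)$ has neither zeros nor poles on $Z\setminus X$. Since $\omega_Z=\sO_Z(d-n-2)$, one finds
\begin{equation}\label{diveta}
{\rm div}(\eta(x))=(d-n-2)\cdot X,
\end{equation}
and
\begin{equation}\label{decomp}
H^0(Z,\omega_Z(X))=\bigoplus_{k=0}^{d-n-1}\{P(y)\cdot\eta(x);\ P\in\Sym^k(E)\}.
\end{equation}
The group $\mu_d$ acts on $Z$ by $z\mapsto\zeta z$. On the $k$-th summand of (\ref{decomp}) it acts by $\zeta^{-k-n-1}$. So (\ref{decomp}) is the decomposition in eigenspaces, and the summands for $k=0$ and $k=1$ both occur.

The equation $z^d=f$ defines a smooth family $Z_U\subset\BP(\sE_U\oplus\sO_U)$ over $U$, and the divisor $z=0$ is smooth over $U$ as well. We choose a Galois covering $\pi:B'\to B$, with group $G$ and with function field $K'$, whose ramification indices over $S$ are sufficiently divisible. It is allowed to ramify over $U$. Let $S'$ and $U'$ be the reduced preimages of $S$ and $U$. By the semi-stable reduction theorem \cite{KKMS}, $Z_U\times_UU'$ extends to a morphism
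$$
h:\sZ\longrightarrow B'
$$
from a projective manifold $\sZ$, such that the closure $\sX$ of $X_{K'}$ is non-singular and such that $\sX+h^*S'$ is a reduced normal crossing divisor. Consider the locally free sheaf
$$
\sF=h_*\omega_{\sZ/B'}(\sX).
$$

\begin{lemma}\label{lattice}
Let $t$ be a local parameter in $p'\in B'$. A form $\varphi\in H^0(Z_{K'},\omega_{Z_{K'}}(X_{K'}))$ lies in the stalk $\sF_{p'}$ if and only if $\varphi\wedge\frac{dt}{t}$ has at most a simple pole along every divisorial valuation of $\C(\sZ)$ lying over $p'$. In particular, $\sF$ is stable under $\mu_d\times G$.
\end{lemma}
\begin{proof}
By definition $\varphi\in\sF_{p'}$ means that $\varphi\wedge\frac{dt}t$ is a section of $\omega_\sZ(\sX+h^*p')$ in a neighborhood of the fibre. The divisor $\sX+h^*p'$ is reduced with normal crossings, hence such a form has logarithmic poles on all higher models. Conversely, it is sufficient to apply the condition to the components of $h^*p'$. The condition does not refer to the model $\sZ$, which proves the last assertion.
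\end{proof}

So (\ref{decomp}) extends to a decomposition $\sF=\bigoplus_k\sF_k$ in locally free $G$-sheaves. Here $\sF_0$ is invertible and $\sF_1$ has rank $n+1$.

\begin{proposition}\label{positivity} \
\begin{enumerate}
\item[(a)] $\sF_1$ is nef.
\item[(b)] $\deg(\sF_0)\leq \frac n2\cdot\deg(\pi)\cdot\chi$.
\end{enumerate}
\end{proposition}
\begin{proof}
a) The residue map gives an exact sequence
$$
0\longrightarrow h_*\omega_{\sZ/B'}\longrightarrow\sF\longrightarrow h_*\omega_{\sX/B'}\longrightarrow R^1h_*\omega_{\sZ/B'}.
$$
The sheaf on the right is torsion free by \cite{Ko86}, Theorem 2.1. Its generic fibre is zero, as $Z$ is a hypersurface of dimension $n\geq2$. By Fujita's theorem \cite{Fu} the direct image of the relative canonical sheaf is nef, for all fibrations of a projective manifold over a curve. Hence $\sF$ is an extension of nef sheaves. So it is nef, and the same holds for its direct factors.

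b) We follow the argument for the Arakelov inequality in \cite{VZ06}. Let
$$
\sH^{j}=R^jh_*\Omega^{n-j}_{\sZ/B'}(\log h^*S'),\qquad \theta:\sH^j\longrightarrow\sH^{j+1}\otimes\Omega^1_{B'}(\log S')
$$
be the logarithmic Higgs bundle of the variation of Hodge structures of weight $n$. The local monodromies are unipotent, hence by \cite{Si} every $\theta$-stable subsheaf of $\bigoplus_j\sH^j$ has degree at most zero.

Write $\sT=\pi^*\Omega^1_B(\log S)^{-1}$. The Higgs field factors through $\sH^{j+1}\otimes\sT^{-1}$. In fact, over $U'$ the family is a pullback from $U$, and near $S'$ the sheaves $\sT^{-1}$ and $\Omega^1_{B'}(\log S')$ coincide.

By (\ref{diveta}) the sections of $\sF_0$ have no pole along $\sX$, hence $\sF_0\subset h_*\omega_{\sZ/B'}=\sH^0$. Let $\sG_j$ be the image of
$$
\theta^j:\sF_0\otimes\sT^j\longrightarrow\sH^j,
$$
and let $m\leq n$ be the largest index with $\sG_m\neq0$. Since $\sH^j$ is locally free, $\sG_j\simeq\sF_0\otimes\sT^j$ for $j\leq m$. The sheaf $\sG_0\oplus\cdots\oplus\sG_m$ is $\theta$-stable, and therefore
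$$
(m+1)\deg(\sF_0)-\frac{m(m+1)}2\deg(\pi)\cdot\chi\leq0 .
$$
As $\chi\geq0$, this implies b).
\end{proof}

\section{An integral model built from Hodge bundles}\label{model}

We keep the assumptions and notations of Section \ref{cyclic}. The next lemma is an estimate of Izumi type. It bounds the poles of the coefficients of $f$ by the order of a Jacobian determinant along a single component of a fibre.

\begin{lemma}\label{cramer}
Let $D$ be a component of the fibre $h^*p'$, and let $x=(x_0,\ldots,x_n)$ be a basis of $E\otimes_KK'$ such that $y_0,\ldots,y_n$ are regular in the generic point of $D$. Let $a$ be the order along $D$ of $\eta(x)$, considered as a rational section of $\omega_{\sZ/B'}$. Then $a\geq0$, and writing $f=\sum_\alpha c_\alpha x^\alpha$ one has
$$
\ord_{p'}(c_\alpha)\geq-d\cdot a\mbox{ \ \ for all \ }\alpha.
$$
\end{lemma}
\begin{proof}
The fibre is reduced. So $h$ is smooth in the generic point of $D$, and a local parameter $t$ in $p'$ is a uniformizer of $R=\sO_{\sZ,D}$. Choose a basis $\partial_1,\ldots,\partial_n$ of the free $R$-module of $\sO_{B',p'}$-linear derivations of $R$. As $\partial_j(t)=0$, one has
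\begin{equation}\label{deriv}
\ord_D(\partial_ju)\geq\ord_D(u)\mbox{ \ \ for all \ }u\in\C(\sZ).
\end{equation}
The matrix
$$
J=\begin{pmatrix}
y_0&\cdots&y_n\\
\partial_1y_0&\cdots&\partial_1y_n\\
\vdots&&\vdots\\
\partial_ny_0&\cdots&\partial_ny_n
\end{pmatrix}
$$
has entries in $R$, and $\det(J)=\eta(x)(\partial_1,\ldots,\partial_n)$. Hence $a=\ord_D\det(J)\geq0$, and by Cramer's rule the entries of $J^{-1}$ have order at least $-a$.

Let $P\in K'[x_0,\ldots,x_n]$ be homogeneous of degree $k$, and let $P_i=\partial P/\partial x_i$. Euler's formula and the chain rule say that
$$
J\cdot\big(P_0(y),\ldots,P_n(y)\big)^{\top}=\big(k\cdot P(y),\partial_1(P(y)),\ldots,\partial_n(P(y))\big)^{\top}.
$$
Using (\ref{deriv}) one obtains
$$
\ord_DP_i(y)\geq\ord_DP(y)-a\mbox{ \ \ for \ }i=0,\ldots,n.
$$
We start with $f(y)=1$ and apply this inequality $d$ times. The partial derivatives of $f$ of order $d$ are the constants $\alpha!\cdot c_\alpha\in K'$, and on $K'$ the valuations $\ord_D$ and $\ord_{p'}$ coincide.
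\end{proof}

\begin{proposition}\label{integral}
There exists a $G$-stable model $\sM'$ of $f$ on $B'$, with $\sM'|_{U'}=\pi^*\sE_U$ and with
$$
\sM'\simeq\big(\textstyle\bigwedge^n\sF_1\big)^\vee\otimes\sF_0^{n+1}.
$$
\end{proposition}
\begin{proof}
Sending a linear form $\ell$ to the multiplication with $\ell/z$, we identify $E\otimes_KK'$ with the generic fibre of
$$
\sE={\mathcal Hom}(\sF_0,\sF_1)=\sF_1\otimes\sF_0^{-1}.
$$
In the same way $x_0\wedge\cdots\wedge x_n\mapsto\eta(x)$ identifies the generic fibres of $\det(\sE)$ and of $\sF_0$. So there is a unique divisor $A=\sum a_{p'}\cdot p'$ with $\sF_0=\det(\sE)(A)$. It is $G$-invariant. We define
$$
\sM'=\sE(A)\simeq\sE\otimes\det(\sE)^{-1}\otimes\sF_0\simeq\big(\textstyle\bigwedge^n\sE\big)^\vee\otimes\sF_0\simeq\big(\textstyle\bigwedge^n\sF_1\big)^\vee\otimes\sF_0^{n+1}.
$$
For a local basis $x$ of $\pi^*\sE_U$ the formulae (\ref{diveta}) and (\ref{decomp}) hold on all fibres over $U'$. Then $\eta(x)$ generates $\sF_0$, and the $y_i\cdot\eta(x)$ form a basis of $\sF_1$. Hence on $U'$ one has $A=0$ and $\sM'=\sE=\pi^*\sE_U$.

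It remains to show that $f$ is a section of $\Sym^d(\sM')$ near a given point $p'$, with local parameter $t$. Let $\varphi$ be a generator of $\sF_0$ in $p'$. It is not divisible by $t$ in $\sF$, and the fibre is reduced. So there is a component $D$ of $h^*p'$ with $\ord_D(\varphi)=0$.

Let $x$ be a basis of $\sE$ in $p'$. The forms $y_i\cdot\varphi$ lie in $\sF_1$, hence the functions $y_i$ are regular in the generic point of $D$. Moreover $\eta(x)$ is the product of $t^{a}\varphi$ with a unit, for $a=a_{p'}$. By \ref{cramer} all the coefficients in
$$
f=\sum_\alpha (t^{da}c_\alpha)\cdot(t^{-a}x)^\alpha
$$
are regular in $p'$, and $t^{-a}x_0,\ldots,t^{-a}x_n$ is a basis of $\sM'$.
\end{proof}

For a locally free sheaf $\sW$ on a projective curve, $\mu_{\rm min}(\sW)$ denotes the minimum of the slopes of its non-zero locally free quotients.

\begin{corollary}\label{slopes} \
\begin{enumerate}
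\item[(a)] $\mu_{\rm min}(\sM'^\vee)\geq-\deg(\pi)\cdot c_n\chi$.
\item[(b)] There exists a model $\sM$ of $f$ on $B$, with $\sM|_U=\sE_U$ and with
$$\mu_{\rm min}(\sM^\vee)\geq-(c_n\chi+s).$$
\end{enumerate}
\end{corollary}
\begin{proof}
Write $\sV'=\sM'^\vee$. By \ref{integral} and \ref{positivity}, a), the sheaf $\sV'\otimes\sF_0^{n+1}\simeq\bigwedge^n\sF_1$ is nef. Hence $\mu_{\rm min}(\sV')\geq-(n+1)\deg(\sF_0)$, and a) follows from \ref{positivity}, b).

For b) consider $\sV=(\pi_*\sV')^G$. Its restriction to $U$ is $\sE_U^\vee$, and
\begin{equation}\label{descent}
\pi^*\sV\subset\sV'\subset\pi^*(\sV(S)).
\end{equation}
To verify (\ref{descent}) in $p'\in S'$ we pass to the completion. The stabilizer of $p'$ is cyclic, of order $e'$ say. We can choose a local parameter $t$ and a basis $v_0,\ldots,v_n$ of $\sV'$ consisting of eigenvectors. Then $\pi^*\sV$ has a basis $t^{b_i}v_i$ with $0\leq b_i<e'$, which gives both inclusions.

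By the first inclusion in (\ref{descent}), $\sM=\sV^\vee$ is a model of $f$. By the second one, the pullback of any locally free quotient of $\sV(S)$ contains a quotient of $\sV'$ of the same rank. So a) implies that $\mu_{\rm min}(\sV(S))\geq-c_n\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{szpiro}]
By \ref{slopes} one has
$$
\deg(\sM')\leq(n+1)\deg(\pi)\cdot c_n\chi\mbox{ \ \ and \ \ }\deg(\sM)\leq(n+1)(c_n\chi+s).
$$
Both assertions follow from \ref{basic}, a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{equation}]
Let $b=c_n\chi+s$, and let $\sM$ be as in \ref{slopes}, b).

a) The sheaf $\sW=\sM^\vee((b+2g)\cdot\infty)$ satisfies $\mu_{\rm min}(\sW)\geq2g$. So for $p\in B$ there is no non-zero map $\sW\to\omega_B(p)$, and $H^1(B,\sW(-p))=0$. Hence $\sW$ is generated by global sections. Choose sections $v_0,\ldots,v_n$ which form a basis of $E^\vee$. Regarding $f$ as a polynomial function on $E^\vee$, the form
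$$
F(u_0,\ldots,u_n)=f(u_0v_0+\cdots+u_nv_n)
$$
is an equation of $X$ with coefficients in $H^0(B,\sO_B(d(b+2g)\cdot\infty))$.

b) On $\BP^1$ one has $\sM\simeq\bigoplus_{i=0}^n\sO(m_i\cdot\infty)$ with $m_i\leq b$. In the corresponding basis of $\sM|_{\A^1}$ the coefficient of $x^\alpha$ in $f$ is a polynomial of degree at most $\sum\alpha_im_i\leq d\cdot b$. Since $\sM|_U=\sE_U$, the discriminant has no zero on $U$.
\end{proof}

\begin{remark}\label{fano}
For $d\leq n+1$ the forms $y_i\cdot\eta(x)$ have poles of order at least two along $X$. They still define cohomology classes, but they are no longer sections of $\sF$. Then we have no reason to expect the functions $y_i$, for $x$ a basis of the Hodge lattice, to be regular along $D$, and the proof of \ref{integral} breaks down.
\end{remark}

\section{Log canonical degenerations}\label{lcsec}

For mild singular fibres the sheaf $\sF_1$ is not needed, since $\sF_0$ already contains the determinant of a model.

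\begin{proof}[Proof of Theorem \ref{lc}]
In Section \ref{cyclic} we choose $K'$ so large that the equations with log canonical reduction are defined over $K'$. Since $\pi$ is Galois, they exist in all points $p'\in S'$. Each of them is a multiple $c\cdot f$, written in a suitable basis. Increasing the ramification, we may assume that $d$ divides $\ord_{p'}(c)$.

Rescaling, we find for all $p'\in S'$ a basis $x$ of $E\otimes_KK'$ in which $f$ itself has coefficients in $\sO=\sO_{B',p'}$, and in which its reduction defines a divisor $X_0$ with $(\BP^n,\frac{n+1}dX_0)$ log canonical. Those bases extend $\pi^*\sE_U$ to a model $\sN$ of $f$ on $B'$.

\begin{claim}\label{detN}
The map $x_0\wedge\cdots\wedge x_n\mapsto\eta(x)$ induces an inclusion $\det(\sN)\subset\sF_0$.
\end{claim}
\begin{proof}
On $U'$ both sheaves coincide. In $p'\in S'$ let $Y\subset P=\BP^n_\sO$ be the zero divisor of $f$, and let $P_0$ be the special fibre. By inversion of adjunction (\cite{KM}, Theorem 5.50) the pair $(P,P_0+\frac{n+1}dY)$ is log canonical.

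Let $\rho:W\to P$ be the covering $z^d=f$, and let $H\subset W$ be the divisor $z=0$. The hypersurface $W$ has a smooth generic fibre and a reduced special fibre $W_0$, hence it is normal. Since $K_W=\rho^*K_P+(d-1)H$ and $\rho^*Y=d\cdot H$, one has
$$
\rho^*\Big(K_P+P_0+\frac{n+1}dY\Big)=K_W+W_0-(d-n-2)H.
$$
By \cite{KM}, Proposition 5.20, all the discrepancies of $(W,W_0-(d-n-2)H)$ are at least $-1$.

As in (\ref{diveta}), the form $\eta(x)$ generates the relative canonical sheaf on the smooth $\sO$-scheme $W\setminus H$, and the divisor of $\eta(x)\wedge\frac{dt}t$ on $W$ is $(d-n-2)H-W_0$. So those discrepancies are the orders of $\eta(x)\wedge\frac{dt}t$ along the divisorial valuations. Lemma \ref{lattice} implies that $\eta(x)$ lies in $\sF_0$.
\end{proof}

By \ref{basic}, a), by \ref{detN} and by \ref{positivity}, b),
\[
\deg(\pi)\cdot\delta^\st(X)\leq\kappa\cdot\deg(\sN)\leq\kappa\cdot\deg(\sF_0)\leq\frac n2\,\kappa\cdot\deg(\pi)\cdot\chi .\qedhere
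\]
\end{proof}

\section{Sums of division polynomials}\label{examples}

The examples are Sebastiani-Thom sums, i.e. sums of forms in separate variables. Let $Q$ be a binary form of degree $d\geq n+2$ over $K$ with $\Delta(Q)\neq0$. We write $\delta^\st(Q)$ for the stable discriminant of its zero set in $\BP^1_K$. For $r=[\frac{n+1}2]$ consider
$$
F_Q=\left\{
\begin{array}{ll}
Q(x_0,x_1)+\cdots+Q(x_{2r-2},x_{2r-1})&\mbox{ \ for $n$ odd,}\\
Q(x_0,x_1)+\cdots+Q(x_{2r-2},x_{2r-1})+x_n^d&\mbox{ \ for $n$ even,}
\end{array}\right.
$$
and the smooth hypersurface $X_Q\subset\BP^n_K$ defined by $F_Q$.

\begin{lemma}\label{sum}
$X_Q$ has log canonical reduction, and
$$\delta^\st(X_Q)=r\,(d-1)^{n-1}\,\delta^\st(Q).$$
\end{lemma}
\begin{proof}
As a polynomial in the coefficients of $Q$, the discriminant $\Delta(F_Q)$ has the same zeros as the irreducible polynomial $\Delta(Q)$. Comparing the transformation rules (\ref{transf}) under ${\rm Gl}_2$ one finds
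\begin{equation}\label{sumdisc}
\Delta(F_Q)=c\cdot\Delta(Q)^{r(d-1)^{n-1}}\mbox{ \ \ for some \ }c\in\C^*.
\end{equation}
Fix $p\in B$. By \ref{basic}, c), after a finite extension of $K$ and a linear change of the two variables, we may assume that $Q$ is integral in $p$, with a semi-stable reduction $Q_0$. So the roots of $Q_0$ have multiplicity at most $\frac d2$. Blowing up the origin of $\A^2$ one sees that the log canonical threshold of $Q_0$ is $\frac2d$. The one of $x_n^d$ is $\frac1d$.

Log canonical thresholds are additive for sums in separate variables, as long as the sum does not exceed one (\cite{Ko97}, Proposition 8.21). Hence the threshold of $F_{Q_0}$ in the origin of $\A^{n+1}$ is $\frac{n+1}d$. Since $F_{Q_0}$ is homogeneous, the pair $(\A^{n+1},\frac{n+1}d\,{\rm div}(F_{Q_0}))$ is log canonical everywhere, and so is the corresponding pair on $\BP^n$.

It is well known that this implies the semi-stability of $F_{Q_0}$ (see \cite{Ha}). In fact, for any linear coordinates and any positive weights $b_0,\ldots,b_n$, the weighted order of $F_{Q_0}$ is at most $\frac d{n+1}\sum b_i$. This inequality is not affected by adding the same constant to all the $b_i$, so it is the Hilbert-Mumford criterion. Now (\ref{sumdisc}) and \ref{basic}, b), give the formula for $\delta^\st_p(X_Q)$.
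\end{proof}

Let $M\geq 3$ be odd and $d=\frac{M^2-1}2$. Over $\C(\lambda)$ consider the Legendre curve
$$
v^2=u(u-1)(u-\lambda),
$$
and its $M$-th division polynomial. The latter lies in $\C[\lambda,u]$, it has degree $d$ in $u$ and leading coefficient $M$. Its roots are the $u$-coordinates of the non-zero $M$-torsion points, and they are distinct for $\lambda\neq0,1,\infty$. Let $Q_M$ be the corresponding binary form.

\begin{lemma}\label{division}
For $M\to\infty$ one has $\delta^\st(Q_M)\geq(\frac14-o(1))\cdot d^2$.
\end{lemma}
\begin{proof}
Let $p$ be one of the points $0$, $1$, $\infty$. The $j$-invariant has a double pole in $p$. So over a finite extension $L$ of the completion of $\C(\lambda)$ the Legendre curve becomes a Tate curve, with $\ord_p(q)=2$. We may assume that all $M$-torsion points are defined over $L$. Up to an affine transformation, $u$ is the function
$$
\xi(w)=\sum_{m\in{\mathbb Z}}\frac{q^mw}{(1-q^mw)^2}-2\sum_{m\geq1}\frac{mq^m}{1-q^m}
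$$
on $L^*/q^{\mathbb Z}$ (see \cite{Sil}, V.3). The roots of $Q_M$ are given by the points $w=\zeta\cdot q^{a/M}\neq1$, with $\zeta^M=1$ and $0\leq a\leq\frac{M-1}2$. For such a point $\ord_p\xi(w)=\frac{2a}M$. There are $\frac{M-1}2$ roots with $a=0$, and $M$ roots for each $a>0$.

Let $Q'$ be any integral equation for the zero set of $Q_M$, over a finite extension of $L$. Its coordinates define a vertex $o$ of the Bruhat-Tits tree, whose ends are the points of $\BP^1$. We measure lengths by $\ord_p$. If the roots are represented by primitive vectors $e_1,\ldots,e_d$, then
$$
\ord_p\Delta(Q')\geq\sum_{i\neq j}\ord_p\det(e_i,e_j),
$$
and $\ord_p\det(e_i,e_j)$ is the length of the common part of the rays from $o$ to the two roots.

For $0\leq a\leq\frac{M-3}2$ consider, on the line joining $\xi=0$ and $\xi=\infty$, the open segment $\frac{2a}M<\ord_p\xi<\frac{2a+2}M$. It has length $\frac2M$, and it separates the roots in two sets. The smaller one has
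$$
m_a={\rm Min}\Big\{\frac{M-1}2+aM,\ \Big(\frac{M-1}2-a\Big)M\Big\}
$$
elements. Each point of the segment lies on all the rays from $o$ to the roots in one of the two sets. Therefore
$$
\delta^\st_p(Q_M)\geq\sum_{a=0}^{(M-3)/2}\frac2M\,m_a(m_a-1).
$$
Since $m_a=2d\cdot{\rm Min}\{\frac aM,\frac12-\frac aM\}+O(M)$, the right hand side is asymptotically equal to
$$
8d^2\int_0^{1/2}{\rm Min}\Big\{\tau,\frac12-\tau\Big\}^2d\tau=\frac{d^2}{12}.
$$
Adding the contributions of the three points one obtains \ref{division}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
Let $Q$ be the pullback of $Q_M$ under $\lambda=t^{s-2}$, and let $X=X_Q$. The form $F_Q$ has coefficients in $\C[t]$. By (\ref{sumdisc}), $X$ has good reduction outside of $0$, $\infty$ and the $(s-2)$-th roots of unity, hence outside of $s$ points. By \ref{sum} it has log canonical reduction. Lemma \ref{basic}, c), together with \ref{sum} and \ref{division}, implies that
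$$
\delta^\st(X)\geq\Big(\frac14-o(1)\Big)\,r\,d^2\,(d-1)^{n-1}(s-2),
$$
where $o(1)$ does not depend on $s$. Since $r\geq\frac n2$ and $d^2(d-1)^{n-1}\geq\kappa$, the first assertion follows.

Finally let $F$ be an equation of $X$ whose coefficients are polynomials of degree at most $m$. Using $F$ on $\A^1$ and $t^{-m}F$ in $\infty$ one finds
$$
\delta^\st(X)\leq\delta(X)\leq(n+1)(d-1)^n\cdot m,
$$
which gives the second assertion.
\end{proof}

\end{document}
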